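# The speed limit of quantum squeezing in a qubit-controlled mechanical oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superconducting qubit can squeeze an acoustic mode below its zero-point noise. The parametric scheme demonstrated in this setting stops at 3 dB, mainly because the mode inherits a Kerr nonlinearity. Here we determine how much squeezing the same coupling can deliver. For a Jaynes-Cummings coupling $g$ and arbitrary qubit drives, measurements and feedback, we prove that the smallest quadrature variance reachable from the ground state in a time $t$ is asymptotically $\pi^2/(2g^2t^2)$. The lower bound is explicit at every $t$, holds with losses, and is asymptotically $\pi^2$ times stronger than the bound set by the energy. A deterministic protocol attains it, constant included, when decoherence during the run is weak. We also obtain the optimal fidelity with a Gaussian squeezed vacuum. For the reported device and the same 6 μs, the optimum lies between 7.4 and 14.0 dB in a model with ideal pulses and readout.

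---

Squeezed motion improves the sensing of weak forces and is a basic resource for processing quantum information with oscillators. In circuit quantum acoustodynamics it is generated through a qubit, whose coupling to the phonons is fixed by the device. Since the preparation must finish before the system decoheres, one needs to know how much squeezing this coupling can produce in a given time.

Marti *et al.* [1] squeezed a bulk acoustic mode by 3.0 dB in 6 μs by driving a transmon with two tones. Longer driving did not help, because the inherited nonlinearity bends the state. More general qubit control avoids this obstacle. The Law-Eberly algorithm synthesizes any finite superposition of Fock states [2], and minimal times for small superpositions have been studied numerically [3]. Sequences of conditional displacements yield squeezed states [4–6], and reached 11.1 dB in a microwave cavity [5]. In the opposite direction, bounds on the growth of the energy limit what any such sequence can prepare [7]. For the optimal variance, the energy argument and the Law-Eberly algorithm give the asymptotic bounds $1/(2g^2t^2)$ and $\pi^4/(8g^2t^2)$ (Secs. I and V of the Supplementary Material). These are almost 14 dB apart, and to our knowledge the optimum has not been determined.

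In this work we close that gap. We raise the lower bound by a factor $\pi^2$, and we construct a protocol that improves the upper bound by $\pi^2/4$, so that the two meet. All results are analytical.

We take the system of Ref. [1] and treat the transmon as a two-level system, returning to its higher levels later. Set $\hbar=1$, $a=(X+iP)/\sqrt2$ and $v=g/\sqrt2$. In the frame of the phonon mode,

$$\dot\rho=-i[\,v(\sigma_xX-\sigma_yP)+H_c(t),\rho\,]+\kappa\mathcal D[a]\rho+\mathcal L_q\rho .\tag{1}$$

The first term of the Hamiltonian equals $g(\sigma_+a+\sigma_-a^\dagger)$. Phonons decay at rate $\kappa$, and $\mathcal L_q=\gamma_1\mathcal D[\sigma_-]+\tfrac12\gamma_\phi\mathcal D[\sigma_z]$ describes qubit decoherence, with $\gamma=\gamma_1+\gamma_\phi$.

A *protocol* starts with the phonon mode in its ground state. It may apply any Hamiltonian $H_c$ and any instantaneous operation, including measurement and reset, to the qubit and to auxiliary systems. It may also displace the phonon mode. All controls may depend on earlier outcomes, but no run is discarded. We write $V$ for the smallest quadrature variance of the final state, so that the ground state has $V=1/2$. The infimum of $V$ over all protocols of duration $t$ is $V_{\rm opt}(t)$.

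Define the decoherence parameter $\eta=\gamma t+\kappa g^2t^3$. Our main result is that, for large $gt$ and small $\eta$,

$$1-O\!\left(\frac{\sqrt{\ln gt}}{gt}\right)\le\frac{2g^2t^2}{\pi^2}\,V_{\rm opt}(t)\le1+O\!\left(\frac{\ln^{3/2}gt}{gt}+\eta^{1/3}\ln\frac1\eta\right).\tag{2}$$

The left inequality holds for every $\eta$. Without decoherence, the shortest time to reach a variance $V$ is therefore

$$t=\frac{\pi}{g\sqrt{2V}}+O\!\left(\frac{\ln^{3/2}(1/V)}{g}\right).\tag{3}$$

Consider first the lower bound. The coupling moves $X$ with velocity $-v\sigma_y$, and no qubit control can make this exceed $v$ in magnitude. Apart from the tails of the ground state, the wave function thus stays within a distance $\ell=(2v/\kappa)(1-e^{-\kappa t/2})\le vt$ of the origin. It has at least the kinetic energy of a particle in a box of this half-width. Including the tails, we prove in Sec. I that every protocol obeys

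$$V\ge\frac{\pi^2\,\mathrm{erf}\,z}{4(\ell+z+1/z)^2}-\frac{z\,e^{-z^2}}{\sqrt\pi}\qquad\text{for all }z\ge1.\tag{4}$$

The factor $\pi^2$ has the same origin as in optimal phase estimation [8,9], where the best probe has a sine-shaped amplitude. A known sequential way of preparing that probe uses two control qubits [10].

To attain Eq. (4), one must build such an amplitude with a single qubit while the wave function expands at full speed. Our protocol does so in two stages.

The first stage splits the ground state repeatedly, as in the grid-state preparation of Ref. [11]. Before each splitting, a position-dependent qubit rotation sets the branching ratios, following the idea of Ref. [12]. The result is a comb of $M$ teeth with spacing $s$, half-width $L=Ms/2$ and envelope $\cos(\pi x/2L)$. The splittings take a time less than $L/v$. The rotations are fast, because widely separated teeth are distinguished by very small kicks. In momentum, the comb consists of peaks with spacing $2\pi/s$, each with variance close to $\pi^2/(4L^2)$.

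The second stage identifies the occupied peak by phase estimation [13,14] and displaces it to the origin. It only has to resolve the peak spacing, so it takes a time of order $s\ln M/v$, which is negligible for large $M$. It also corrects the large momentum errors left by decoherence in the first stage. Hence $L\simeq vt$, and Eq. (2) follows (Secs. II and III).

The envelope can be chosen freely. Let $\varphi$ be a normalized Lipschitz function that vanishes outside $(-1,1)$. As $gt\to\infty$ and $\eta\to0$, the protocol prepares the wave function $(vt)^{-1/2}\varphi(x/vt)$ with fidelity tending to one (Sec. IV). The optimally squeezed output is thus asymptotically pure and non-Gaussian.

If the target is instead the Gaussian squeezed vacuum of variance $V_0$, take the same limit with $gt\sqrt{V_0}$ fixed. The best fidelity over all protocols is then

$$\mathcal F_{\rm opt}=\mathrm{erf}\big(gt\sqrt{V_0}\big)+o(1).\tag{5}$$

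Let us now turn to the device of Ref. [1], at its squeezing time of 6 μs. Equation (4) gives $V\ge0.020$, so no protocol exceeds 14.0 dB, whereas the energy argument would allow 21.5 dB. This device has $\eta\approx6$, which is outside the regime of the upper bound in Eq. (2). There we use a simpler sequence of Ramsey measurements, a known route to squeezing [15], followed by one displacement. With the measured phonon lifetime and qubit coherence times, a closed-form bound gives $V\le0.090$, or at least 7.4 dB (Sec. V). This figure assumes ideal, instantaneous pulses and readout, and it neglects pure dephasing of the phonon. It is a statement about Eq. (1), whereas the 3.0 dB of Ref. [1] is a measurement that includes losses during tomography.

Higher transmon levels change only the velocity. With full control of $d$ levels, $v$ becomes $gh_d$, where $h_d$ is the largest zero of the Hermite polynomial $H_d$. The optimal variance is then asymptotically $\pi^2/(4v^2t^2)$ (Sec. VI). A third level gains 4.8 dB.

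In conclusion, the Kerr nonlinearity limits the parametric scheme, but the qubit-phonon system itself can squeeze down to $\pi^2/(2g^2t^2)$, and asymptotically no further. Our optimal protocol needs strong drives and fast readout, and its overheads are too large for it to reach this value in present devices. Equation (4) applies to those devices already and provides a benchmark for optimized pulses. The exact optimum at finite $\eta$ remains open.

---

# Supplementary Material

## I. Limits on all protocols

### A. Limit on the spread of a quadrature

We first consider protocols without displacement pulses. On functions of $X$, the adjoint of $\kappa\mathcal D[a]$ acts as

$$\mathcal G=\tfrac\kappa4\partial_x^2-\tfrac\kappa2x\partial_x .$$

This generates an Ornstein-Uhlenbeck process. Its semigroup preserves monotonicity, and its stationary density is the ground-state density $e^{-x^2}/\sqrt\pi$.

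Let $G$ be smooth, nondecreasing and constant outside a bounded interval. Put $G_\tau=e^{(t-\tau)\mathcal G}G$, so that $G_\tau'\ge0$. The function $\ell(\tau)$ of the main text solves $\dot\ell+\kappa\ell/2=v$ with $\ell(0)=0$.

Operations on the qubit and auxiliary systems, averaged over their outcomes, leave the distribution of $X$ unchanged. The coupling contributes $i[-v\sigma_yP,G_\tau]=-v\sigma_yG_\tau'$. Therefore

$$\frac{d}{d\tau}\big\langle G_\tau(X-\ell)\big\rangle=-\Big\langle\Big(\dot\ell+\frac{\kappa\ell}2+v\sigma_y\Big)G_\tau'(X-\ell)\Big\rangle=-v\big\langle(1+\sigma_y)\,G_\tau'(X-\ell)\big\rangle\le0 .$$

By stationarity, the final value of $\langle G(X-\ell)\rangle$ is at most the ground-state value of $\langle G(X)\rangle$. Let $G$ approach a step function, and repeat the argument for $-X$. This gives

$$\Pr\big(|X|>\ell+z\big)\le\mathrm{erfc}\,z\qquad(z\ge0).\tag{S1}$$

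A rotation of phase space is compensated by a rotation of the qubit about $z$, so Eq. (S1) holds for every quadrature. In particular, all moments of $X$ and $P$ are bounded independently of the controls.

Equation (S1) implies $\langle X^2\rangle\le(\ell+1/\sqrt2)^2$. The uncertainty relation then gives the energy bound quoted in the main text,

$$V\ge\frac1{4(\ell+1/\sqrt2)^2}\ge\frac{1}{2(gt+1)^2}.\tag{S2}$$

### B. Limit on the variance

Choose the axes so that $P$ is the squeezed quadrature. Let $w$ be a real, continuous, piecewise smooth function with bounded derivative. Positivity of $\langle B^\dagger B\rangle$ for $B=P-\langle P\rangle-iw(X)$ gives

$$V\ge\langle U(X)\rangle,\qquad U=w'-w^2 .\tag{S3}$$

We choose $w$ in the spirit of Huber's least informative distributions [16]. Fix $z\ge1$, put $b=\ell+z$, and let $k\in(0,\pi/2b)$ solve $k\tan kb=z$. Define

$$w(x)=\begin{cases}k\tan kx,&|x|\le b,\\ \mathrm{sgn}(x)\,(|x|-\ell),&|x|>b.\end{cases}$$

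This function is continuous. It gives $U=k^2$ for $|x|<b$ and $U=1-(|x|-\ell)^2\le0$ for $|x|>b$. Thus $U$ is nonincreasing in $|x|$, and Eq. (S1) implies

$$V\ge k^2\,\mathrm{erf}\,z+\frac2{\sqrt\pi}\int_z^\infty(1-y^2)e^{-y^2}dy=k^2\,\mathrm{erf}\,z+\frac{\mathrm{erfc}\,z}2-\frac{ze^{-z^2}}{\sqrt\pi}.$$

Since $kb=\pi/2-\arctan(k/z)\ge\pi/2-k/z$, we have $k\ge\pi/[2(b+1/z)]$. This proves Eq. (4). Taking $z=2\sqrt{\ln vt}$ and using $\ell\le vt$ gives the left side of Eq. (2).

### C. Displacement pulses and phonon dephasing

For each measurement record, move to the frame that follows the accumulated displacement, damped at rate $\kappa/2$. The pulses disappear and Eq. (1) keeps its form, with an extra qubit drive in $H_c$. Equation (S1) therefore holds for $X-X_c$, where $(X_c,P_c)$ is the final, record-dependent displacement.

The shift by $X_c$ does not affect the distribution of $P$, and the shift by $P_c$ does not affect that of $X$. Applying Eq. (S3) to the state with the first shift omitted again gives Eqs. (S2) and (4).

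Pure dephasing of the phonon is an average over random rotations of phase space. For each realization, the rotation can be absorbed into the qubit controls, so Eq. (4) holds for every quadrature. Mixing cannot lower a variance, so the bound survives the average.

## II. Constructing the gates

### A. Conditional displacements

A strong resonant drive selects one term of the coupling [17]. Take $H_c=\Omega\sigma_y/2$. In the frame of the drive, the generator is the sum of its time average and terms oscillating at multiples of $\Omega$. The average has Hamiltonian $-v\sigma_yP$, the same phonon loss, and a qubit dissipator $\bar{\mathcal L}_q$ of norm $O(\gamma)$.

One integration by parts in Duhamel's formula bounds the effect of the oscillating terms by $O(1/\Omega)$ in trace norm. The constant involves finitely many moments of $a^\dagger a$, which Eq. (S1) bounds uniformly in $\Omega$. The same tail bound makes variances converge as $\Omega\to\infty$. Since $V_{\rm opt}$ is an infimum, we may work in this limit.

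Driving along $\sigma_x$ selects $v\sigma_xX$ instead. Together with qubit rotations, we obtain the gates $e^{-iu\sigma P}$ and $e^{-iu\sigma X}$, for any Pauli axis $\sigma$, in time $|u|/v$.

### B. Position-dependent rotations

Divide $[-L,L]$ into $N$ cells of width $h=2L/N$ and centers $x_i$. Fix angles $\theta_i$, an axis $\sigma$ and an integer $\nu\ge1$. We construct a gate $W(X)$, of duration at most $16\pi\nu/(hv)$, such that

$$\|W(x)-e^{i\theta_i\sigma}\|\le4(\pi/8)^\nu\qquad\text{whenever }|x-x_i|\le h/4 .\tag{S4}$$

The construction uses quantum signal processing with an oscillator quadrature as the signal [18]. It suffices to treat $\sigma=\sigma_z$.

Put $y=\pi x/L$, and let $\Theta(y)$ be the $2\pi$-periodic function equal to $e^{i\theta_i}$ on cell $i$. Consider the kernel

$$K(y)=\left[\frac{\sin4Ny}{\sin(y/2)}\right]^{2\nu},$$

a nonnegative trigonometric polynomial of degree $D\le8N\nu$.

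For $|y|\le\pi$ we have $K\le(\pi/|y|)^{2\nu}$. Its integral over $\pi/2N\le|y|\le\pi$ is thus at most $(\pi/N)(2N)^{2\nu}$. For $|y|\le\pi/8N$ we have $K\ge(16N/\pi)^{2\nu}$, so its total integral is at least $(\pi/4N)(16N/\pi)^{2\nu}$. The normalized kernel therefore has weight at most $4(\pi/8)^{2\nu}$ at distances larger than $h/4$ in $x$.

Let $A$ be the convolution of $\Theta$ with the normalized kernel. Then $|A|\le1$ everywhere, and $|A-e^{i\theta_i}|\le8(\pi/8)^{2\nu}$ for $|x-x_i|\le h/4$. By the Fejér-Riesz theorem, there is a trigonometric polynomial $B$ of degree at most $D$ with $|A|^2+|B|^2=1$. Set

$$W=\begin{pmatrix}A&-B^*\\B&A^*\end{pmatrix}.$$

Then $\|W-e^{i\theta_i\sigma_z}\|^2=2-2\,\mathrm{Re}(Ae^{-i\theta_i})\le2|A-e^{i\theta_i}|$, which gives Eq. (S4).

To implement $W$ we use the product decomposition of Ref. [19]. It states that a Laurent polynomial in $\zeta$ of degree $n$ and definite parity, with values in SU(2) for $|\zeta|=1$, is a constant unitary times $n$ factors $\zeta\Pi+\zeta^{-1}(1-\Pi)$. Here each $\Pi$ is a rank-one projector.

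We apply this with $\zeta=e^{iy/2}$ and $n\le2D$. Each factor is a gate $e^{i\pi\sigma'X/2L}$ for some axis $\sigma'$. The total duration is at most $16N\nu\cdot\pi/(2Lv)=16\pi\nu/(hv)$, as claimed.

## III. Squeezing at the speed limit

### A. Choice of parameters

Let $M$ be the largest power of two not exceeding $\min\{\eta^{-1/3},\,vt/(10\sqrt{\ln vt})\}$. Set

$$L=vt\left(1-C\,\frac{\ln M}M\right),\qquad s=\frac{2L}M,$$

with a constant $C$ fixed below. For large $gt$ and small $\eta$ we have $L\ge vt/2$, and hence

$$s\ge10\sqrt{\ln M},\qquad\eta\le M^{-3},\qquad\frac{\ln M}M=O\!\left(\frac{\ln^{3/2}gt}{gt}+\eta^{1/3}\ln\frac1\eta\right).\tag{S5}$$

The teeth of the comb sit at $x_j=(j-\frac{M+1}2)s$, for $j=1,\dots,M$. Their amplitudes are $c_j\propto\varphi(\frac{2j}{M+1}-1)$, normalized so that $\sum_j|c_j|^2=1$.

### B. Preparation of the comb

In this subsection we omit decoherence. For the analysis, replace the ground state by its normalized restriction to $|x|\le s/4$. This changes the state by $O(e^{-s^2/32})=O(M^{-3})$ in norm. Write $|x\rangle$ for this packet displaced by $x$, and $|{\uparrow}\rangle,|{\downarrow}\rangle$ for the eigenstates of $\sigma_z$.

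Suppose that $[-L,L]$ is divided into cells of width $h$ with centers $y_i$, and that the state is $\sum_i\sqrt{m_i}\,|y_i\rangle|{\uparrow}\rangle$. Here $m_i$ is the sum of $|c_j|^2$ over the teeth in cell $i$. This holds initially, with a single cell. Let $m_i^+$ and $m_i^-$ be the weights of the right and left halves of cell $i$. We apply three operations.

1. In each cell with $m_i>0$, rotate $|{\uparrow}\rangle$ to $\sqrt{m_i^+/m_i}\,|{\uparrow}\rangle+\sqrt{m_i^-/m_i}\,|{\downarrow}\rangle$.
2. Apply $e^{-ih\sigma_zP/4}$, which moves the two components to the centers of the half cells.
3. In each left half cell, rotate $|{\downarrow}\rangle$ to $|{\uparrow}\rangle$, leaving the right half cells unchanged.

The state now has the same form with width $h/2$. We repeat until the width is $s$. One more position-dependent rotation, about $z$, supplies the phases of the $c_j$.

For all rotations we use Eq. (S4) with $\nu=\lceil5\ln M\rceil$. It applies because each packet lies within $s/4$ of the center of its cell. There are $O(\ln M)$ rotations, each with error $O(M^{-4})$. The output is therefore within $O(M^{-3})$ in norm of

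$$|\mathrm{comb}\rangle=\sum_jc_j|x_j\rangle|{\uparrow}\rangle .\tag{S6}$$

The conditional displacements of step 2 take a total time $(L-s/2)/v$. The durations of the rotations form a geometric series, with sum $O(\ln M/sv)$.

### C. Selection of one momentum peak

A Ramsey shot with parameter $u$ resets the qubit along $+x$, applies $e^{-iu\sigma_zP/2}$, and measures $\sigma_x$ or $\sigma_y$. It takes a time $u/2v$. Without decoherence, its mean is $\cos uP$ or $\sin uP$.

Put $u_j=2^{-j}s$ for $j=0,\dots,J$. Here $J$ is the smallest integer with $R:=\pi/(2u_J)\ge2vt$. At level $j$ we perform

$$n_j=\lceil32(3\ln M+2j)\rceil$$

shots of each type. The use of more shots at coarser levels follows Ref. [13]. Let $\vartheta_j$ be the polar angle of the pair of empirical means.

Starting from $\hat P_{J+1}=0$, define $\hat P_j$ as the solution of $u_j\hat P_j\equiv\vartheta_j\pmod{2\pi}$ nearest to $\hat P_{j+1}$. Finally, displace the momentum by $-P_*$, where $P_*$ is the multiple of $2\pi/s$ nearest to $\hat P_0$.

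The shots take a time $\sum_jn_ju_j/v=O(s\ln M/v)$. The whole protocol thus takes $L/v+O(t\ln M/M)$, with an implied constant independent of $C$. We fix $C$ so that this is at most $t$, and any spare time is spent idle at the start.

We now analyze this stage with decoherence included. During a shot, the qubit-valued density $\varrho(p)=\langle p|\rho|p\rangle$ obeys the closed equation

$$\partial_\tau\varrho=-ivp[\sigma_z,\varrho]+\bar{\mathcal L}_q\varrho+\tfrac\kappa4\partial_p^2\varrho+\tfrac\kappa2\partial_p(p\varrho).\tag{S7}$$

By the Feynman-Kac formula, the outcomes and the final momentum have an exact classical description. The momentum follows an Ornstein-Uhlenbeck path $P(\tau)$, unaffected by the qubit, and the qubit precesses at rate $2vP(\tau)$. Given the path, the shots are independent.

Let $P$ denote the momentum just before the final displacement, and let $\delta=\sup_\tau|P(\tau)-P|$ over this stage. Doob's inequality and Eq. (S1) give

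$$\mathbb E\,\delta^2=O(\kappa t+\kappa^2t^2v^2t^2)=O(\kappa t).\tag{S8}$$

Given the path, the mean of a shot at level $j$ differs from $\cos u_jP$ or $\sin u_jP$ by at most $u_j\delta+O(\gamma t)$. For small $\eta$, the last term is below $1/8$.

We say that level $j$ has a *sampling failure* if either empirical mean differs from its conditional expectation by more than $1/4$. By Hoeffding's inequality, this has probability at most $4e^{-n_j/32}\le4M^{-3}e^{-2j}$.

Call level $j$ *good* if it has no sampling failure and $u_j\delta\le1/8$. Both empirical means are then within $1/2$ of their ideal values. Hence $\vartheta_j$ is within $\pi/4$ of $u_jP$ modulo $2\pi$.

Suppose that level $j$ is good and that $|P-\hat P_{j+1}|\le\pi/(2u_j)$. One candidate for $\hat P_j$ lies within $\pi/(4u_j)$ of $P$, and hence within $3\pi/(4u_j)$ of $\hat P_{j+1}$. The candidates are $2\pi/u_j$ apart, so this one is selected. Thus $|P-\hat P_j|\le\pi/(4u_j)$, which is the hypothesis for level $j-1$. Whether or not a level is good, $|\hat P_j-\hat P_{j+1}|\le\pi/u_j$.

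For the error $\epsilon=|P-\hat P_0|$, this leaves three cases.

- If $|P|\le R$ and all levels are good, then $\epsilon\le\pi/(4s)$.
- If $|P|\le R$ and $j$ is the largest level that is not good, then $\epsilon\le\pi/(2u_j)+2\pi/u_j<8/u_j$. In this case either level $j$ has a sampling failure, or $\epsilon\le64\delta$.
- If $|P|>R$, then $\epsilon\le|P|+4R\le5|P|$.

It follows that

$$\mathbb E\Big[\epsilon^2;\ \epsilon>\frac\pi{4s}\Big]\le\sum_j\frac{256\,e^{-2j}}{M^3u_j^2}+64^2\,\mathbb E\,\delta^2+25\,\mathbb E\big[P^2;\ |P|>R\big]=O\!\left(\frac1{ML^2}\right).\tag{S9}$$

The sum converges because $4/e^2<1$, and it is $O(M^{-3}s^{-2})$. The second term is $O(\eta/L^2)$ by Eq. (S8). The third is exponentially small in $v^2t^2$ by Eq. (S1).

### D. Final variance with losses

The final momentum $P_f=P-P_*$ obeys $|P_f|\le\epsilon+\pi/s$. If $\epsilon>\pi/(4s)$, then $|P_f|\le5\epsilon$, and Eq. (S9) bounds this contribution.

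Otherwise, $y=sP_f/2$ satisfies $|y|\le5\pi/8$. On this interval $y^2-\sin^2y\le y^4/3$ and $|y/\sin y|\le2.13$, so

$$y^2\le\sin^2y+7\sin^4y .$$

Because $P_*$ is a multiple of $2\pi/s$, we have $\sin^2y=\sin^2(sP/2)$. With $\Lambda=4\sin^2(sP/2)$, we obtain

$$\langle P_f^2\rangle\le\frac{\langle\Lambda+\frac74\Lambda^2\rangle}{s^2}+O\!\left(\frac1{ML^2}\right).\tag{S10}$$

The expectation on the right is taken just before the final displacement. The operator $\Lambda$ is bounded by 4, so a trace-norm estimate suffices to evaluate it.

For any state, $\|\mathcal D[a]\rho\|_1\le2\langle(a^\dagger a)^2\rangle^{1/2}$. Along the decoherence-free evolution this is $O(g^2t^2)$, by Eq. (S1) for $X$ and $P$. Duhamel's formula then shows that decoherence changes the joint state of the system and the record by

$$O(\gamma t+\kappa g^2t^3)=O(\eta)\tag{S11}$$

in trace norm. Without decoherence, the Ramsey shots leave the distribution of $P$ unchanged. We may therefore evaluate Eq. (S10) in the state (S6), at a cost $O((\eta+M^{-3})/s^2)=O(1/ML^2)$.

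The teeth in Eq. (S6) have disjoint supports, and $\Lambda=2-e^{isP}-e^{-isP}$ acts on their amplitudes as a discrete Laplacian. Now take $\varphi(x)=\cos(\pi x/2)$ on $[-1,1]$, so that

$$c_j=\sqrt{\frac2{M+1}}\,\sin\frac{\pi j}{M+1},$$

with $c_j=0$ outside $1\le j\le M$. Then $(\Lambda c)_j=\mu c_j$ for $1\le j\le M$, where

$$\mu=4\sin^2\frac{\pi}{2(M+1)}\le\frac{\pi^2}{M^2}.$$

The only other nonzero entries are $(\Lambda c)_0=(\Lambda c)_{M+1}=-c_1$. Hence $\langle\Lambda\rangle=\mu$ and $\langle\Lambda^2\rangle=\mu^2+2c_1^2=O(M^{-3})$. Since $Ms=2L$,

$$V\le\langle P_f^2\rangle\le\frac{\pi^2}{4L^2}\left[1+O\!\left(\frac1M\right)\right]=\frac{\pi^2}{2g^2t^2}\left[1+O\!\left(\frac{\ln M}M\right)\right].$$

Together with Eq. (S5), this proves the right side of Eq. (2). Inverting Eq. (2) at $\eta=0$ gives Eq. (3).

## IV. Fidelity of the prepared states

### A. Arbitrary envelopes

Let $\varphi$ be normalized and Lipschitz, and let it vanish outside $(-1,1)$. By Eq. (S11), decoherence does not affect the limiting fidelity, so we omit it.

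In the comb, $\langle\Lambda\rangle=\sum_j|c_{j+1}-c_j|^2=O(M^{-2})$. Since $\Lambda^2\le4\Lambda$, Eq. (S10) gives $\langle P_f^2\rangle=O(L^{-2})$.

For fixed $\alpha$ and $\beta$, consider the characteristic function of the rescaled output,

$$\chi_L(\alpha,\beta)=\big\langle e^{i\alpha X/L}e^{i\beta LP}\big\rangle .$$

Replacing $\beta L$ by the nearest multiple of $s$ changes it by at most $s\langle P_f^2\rangle^{1/2}=O(1/M)$. The resulting operator commutes with the final displacement, because $sP_*$ is a multiple of $2\pi$. Its commutator with a Ramsey gate has norm at most $|\alpha|u_j/2L$. Summed over all shots, this is $O(|\alpha|\ln M/M)$.

Up to vanishing errors, we may thus evaluate the operator in the state (S6). The result is a Riemann sum, and

$$\chi_L(\alpha,\beta)\to\int\varphi^*(x)\,e^{i\alpha x}\,\varphi(x+\beta)\,dx=\chi_\varphi(\alpha,\beta).$$

The characteristic function of any state has squared $L^2$ norm at most $2\pi$. Pointwise convergence therefore implies weak convergence in $L^2$. The fidelity with $L^{-1/2}\varphi(x/L)$ equals $(2\pi)^{-1}\int\chi_\varphi^*\chi_L\,d\alpha\,d\beta$, which tends to one. Since $L/vt\to1$, the same holds with $vt$ in place of $L$.

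### B. Gaussian squeezed vacuum

The target $|\psi\rangle$ has position density proportional to $e^{-2V_0x^2}$. Its weight in any interval of half-width $b$ is at most $\mathrm{erf}(b\sqrt{2V_0})$, with equality for the centered interval.

For each record of an arbitrary protocol, let $\Pi$ project on $|X-X_c|\le\ell+z$. The conditional state satisfies

$$\langle\psi|\rho|\psi\rangle^{1/2}\le\|\Pi\psi\|+\big[\mathrm{Tr}\,\rho(1-\Pi)\big]^{1/2}.$$

Averaging over records with Minkowski's inequality and Eq. (S1) gives

$$\sqrt{\mathcal F}\le\sqrt{\mathrm{erf}\big[(\ell+z)\sqrt{2V_0}\big]}+\sqrt{\mathrm{erfc}\,z}.$$

The choice $z=\sqrt{vt}$ proves the upper bound in Eq. (5).

For the lower bound, restrict $\psi$ to $|x|\le vt$ and normalize it. This state has fidelity $\mathrm{erf}(gt\sqrt{V_0})$ with the target. After rescaling by $vt$, it is a fixed function on $(-1,1)$, which Lipschitz envelopes approximate arbitrarily well in norm. Section IV A then completes the proof.

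## V. Comparison with earlier schemes

### A. Law-Eberly synthesis

The algorithm of Ref. [2] prepares any superposition of up to $N$ phonons with $N$ resonant pulses. The $n$th pulse lasts at most $\pi/(2g\sqrt n)$, so the total time is at most $\pi\sqrt N/g$.

For even $N$, truncate $P$ to the lowest $N+2$ Fock states. Its eigenvalues are the zeros of $H_{N+2}$. The even combination of the two eigenvectors closest to zero contains at most $N$ phonons, and on it $P$ acts as its truncation does. Its variance is the square of the smallest positive zero, asymptotically $\pi^2/(8N)$. This gives the guarantee $V\lesssim\pi^4/(8g^2t^2)$ quoted in the main text.

### B. Bounds for the acoustic device

We use the values given in the main text of Ref. [1]:

| Parameter | Value |
|---|---|
| $g/2\pi$ | 292 kHz |
| Phonon lifetime $1/\kappa$ | 132 μs |
| Qubit $T_1$ | 17 μs |
| Qubit $T_2^*$, treated as Markovian | 24 μs |
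| Duration $t$ | 6 μs |

They give $gt=11.008$ and $\ell=7.696$. Equation (4) with $z=2.75$ yields $V\ge0.02111-0.00081>0.020$. Equation (S2) yields only $V\ge0.0035$.

For an upper bound, start from the ground state and perform $n$ identical Ramsey shots of the sine type, each of duration $t/n$. Equation (S7) applies with a stationary Gaussian path, of covariance $\frac12e^{-\kappa|\tau-\tau'|/2}$. The strong drive averages the qubit decay rates in the plane of precession to $\Gamma=\frac12(1/T_1+1/T_2^*)$.

Given the path, outcome $b_i=\pm1$ has mean $\lambda\sin\Phi_i$. Here $\lambda=e^{-\Gamma t/n}$, and $\Phi_i=2v\int P\,d\tau$ is integrated over shot $i$. The phases $\Phi_i$ are jointly Gaussian, with a common variance $y\le y_0=(gt/n)^2$. They satisfy $\sum_i\mathrm{Cov}(P(t),\Phi_i)=\ell$.

Let $S=\sum_ib_i$. Gaussian integration gives

$$\mathbb E[P(t)S]=\lambda\ell e^{-y/2},$$

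$$\mathbb E[\sin\Phi_i\sin\Phi_j]=e^{-y}\sinh\mathrm{Cov}(\Phi_i,\Phi_j)\le\tfrac12(1-e^{-2y}).$$

Displacing the momentum by $-S\,\mathbb E[P(t)S]/\mathbb E[S^2]$ therefore leaves

$$V\le\frac12-\frac{\lambda^2\ell^2e^{-y_0}}{n\left[1+\frac12(n-1)\lambda^2(1-e^{-2y_0})\right]}.\tag{S12}$$

For $n=18$ we have $y_0=0.3740$ and $\lambda^2=0.9671$. The subtracted term is $39.41/95.93>0.410$, so $V\le0.090$.

## VI. Higher transmon levels

Truncate the transmon annihilation operator $q$ to $d$ levels, and include the anharmonicity in $H_c$. The coupling becomes $g(X_qX+P_qP)$, with

$$X_q=\frac{q+q^\dagger}{\sqrt2},\qquad P_q=\frac{i(q^\dagger-q)}{\sqrt2}.$$

The eigenvalues of each of these operators are the $d$ simple zeros of $H_d$. The velocity of $X$ is $gP_q$, of norm $gh_d$. Section I therefore holds with $v=gh_d$.

Conversely, $X_q=-i[q^\dagger q,P_q]$ has zero diagonal in the eigenbasis of $P_q$. A strong drive proportional to $P_q$ thus averages the coupling to $gP_qP$. On the two eigenvectors with eigenvalues $\pm h_d$, this is $v\sigma_zP$. The same argument applies with the quadratures exchanged, and control of all $d$ levels maps one pair of eigenvectors to the other.

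Sections II to IV use only these gates and the norm of the transmon dissipator. They therefore carry over for fixed $d$, and

$$V_{\rm opt}=(1+o(1))\,\frac{\pi^2}{4g^2h_d^2t^2}\qquad(gt\to\infty,\ \eta\to0).$$

Since $h_2^2=1/2$ and $h_3^2=3/2$, a third level lowers the optimal variance by a factor of three.
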